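\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ins}{\mathrm{ins}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
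\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{D\'ecalage, bifiltrations, and turning the page}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Antieau's theorem that d\'ecalage turns the page of a spectral
sequence, for an arbitrary $t$-structure.
\end{abstract}

\begin{figure}[h]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{||l l l||}
\hline
$\F^w$ &
$\F^{-s}/\F^{-s+r+1}\to\F^{-s-r}/\F^{-s+1}$ &
$\E^{r+1}_{s,t}(\F)$\\
\hline
$\W^{a,w}=(\tau^\rB_{\geq a}\F)^w$ &
$\W^{t,-s}/\W^{t+r,-s+r+1}\to\W^{t-r+1,-s-r}/\W^{t+1,-s+1}$ &
$\M^{(t,-s)}(\W)$\\
\hline
$\Dec(\F)^a$ &
$\Dec(\F)^{t}/\Dec(\F)^{t+r}\to\Dec(\F)^{t-r+1}/\Dec(\F)^{t+1}$ &
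$\E^{r}_{-t,s+2t}(\Dec(\F))$\\
\hline
\end{tabular}
\caption{One construction applied to three bifiltrations. Each object on the right is the image
of $\pi_{s+t}$ of the map beside it. The middle row maps to the other two.}
\label{fig:cover}
\end{figure}

\section{Introduction}

D\'ecalage replaces a filtration by another one whose spectral sequence runs one page ahead.
Deligne introduced it for filtered complexes~\cite[1.3.3--1.3.4]{deligne}. For a filtered object
$\F^\star$ of a stable $\infty$-category with a $t$-structure, $\Dec(\F)^a$ is defined as the
colimit of the $a$-connective cover $\tau^\rB_{\geq a}\F$ in the Beilinson $t$-structure. The
following is the main theorem of~\cite{antieau}, where it appears as Theorems~1.1 and~4.13.

\begin{theorem}[Antieau; see Theorem~\ref{thm:decalage}]\label{thm:main}
Suppose that $\Cscr$ is a stable $\infty$-category having sequential limits, sequential colimits,
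and a $t$-structure. For every filtered object $\F^\star$ of $\Cscr$ and every $r\geq 1$, there
are isomorphisms
$$\E^{r+1}_{s,t}(\F)\cong\E^r_{-t,s+2t}(\Dec(\F)),$$
natural in $\F^\star$, which carry $\rd^{r+1}$ to $\rd^r$.
\end{theorem}

The filtration need not be bounded or complete, and the $t$-structure need not be separated or
compatible with colimits.

The purpose of this paper is to give a simpler proof. The objects
$\W^{a,w}=(\tau^\rB_{\geq a}\F)^w$ form a bifiltration, with maps
$$\F^w\longleftarrow\W^{a,w}\longrightarrow\Dec(\F)^a.$$
The cofiber of the left map lies strictly below degree $a-w$, and the cofiber of the right map
lies strictly above it. We attach to any bifiltration a \emph{mixed page}, whose differential
moves $r$ steps in the index $a$ and $r+1$ steps in the index $w$. The mixed page of $\F^w$ is by
definition $\E^{r+1}(\F)$, and that of $\Dec(\F)^a$ is by definition $\E^r(\Dec(\F))$; see
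Figure~\ref{fig:cover}. A long exact sequence shows that a map of bifiltrations is an isomorphism
on mixed pages as soon as $\pi_{a-w}$ of its cofiber vanishes at every $(a,w)$. This proves the
theorem. Since the two isomorphisms come from maps of bifiltrations, they commute with the
differentials automatically.

The proof in~\cite{antieau} joins the two pages by a diagram with eight horizontal maps, each
analyzed separately, and then treats the differentials using a $4\times 5$ diagram and two more
estimates. It relies on the description of the Beilinson heart, on a computation of the homotopy
objects of realizations of cochain complexes, and on the exactness of $\Dec$ on certain cofiber
sequences. None of these is needed here. Beyond the definitions that enter the statement, we use
only elementary properties of $t$-structures.

Two supplements follow the proof. The isomorphisms respect the passage from each page to the next
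(Remark~\ref{rem:turning}), and the same argument compares the two Atiyah--Hirzebruch spectral
sequences (Section~\ref{sec:ahss}).

\paragraph{Additional related work.}
Levine proved a version of Theorem~\ref{thm:main} for cosimplicial
spectra~\cite[Prop.~6.3]{levine}, and d\'ecalage via the Beilinson $t$-structure is discussed by
Hedenlund~\cite{hedenlund} and Ariotta~\cite{ariotta}. Lawson~\cite{lawson} relates d\'ecalage of
filtered spectra to derived exact couples and sketches the comparison of pages in his
Proposition~9.17. To prove the theorem through exact couples, one computes the homotopy objects of
$\Dec(\F)$ and of its graded pieces, matches the three maps of its couple with those of the derived
couple, and then translates to the definition of the pages used in the statement. The argument
below has none of these steps.

Several ingredients are not new. The bifiltration $\W$ is the one used to define d\'ecalage
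in~\cite{antieau}, and the bounds in Lemma~\ref{lem:bounds} are familiar properties of the
Beilinson $t$-structure; compare~\cite[Thm.~5.4]{bms} and~\cite[Sec.~3]{antieau}. Antieau also
identifies images by means of squares with one epimorphism and one monomorphism, as we do in
Lemma~\ref{lem:invariance}. The description of pages as images goes back to Cartan and
Eilenberg~\cite[XV.7]{ce}, and Matschke~\cite{matschke} studies such images and their differentials
for filtrations over arbitrary posets, so that the mixed page is an instance of his formalism. What
is contributed here is the choice of this particular page, together with the vanishing criterion
that handles both comparisons at once.

\section{Beilinson's $t$-structure}\label{sec:beilinson}

Throughout, $\Cscr$ is a stable $\infty$-category with sequential limits and colimits and a
homologically indexed $t$-structure. We write $Y/X$ for the cofiber of a map $X\to Y$. We use the
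following standard facts~\cite[Sec.~1.2.1]{ha}. An object $Y$ lies in $\Cscr_{\leq n-1}$ if and
only if $\Map(X,Y)$ is contractible for all $X\in\Cscr_{\geq n}$. The subcategory $\Cscr_{\geq n}$
is closed under extensions and under all colimits that exist in $\Cscr$. The functors
$\pi_n\colon\Cscr\to\Cscr^\heartsuit$ take cofiber sequences naturally to long exact sequences, and
$\pi_n$ vanishes on $\Cscr_{\leq n-1}$ and on $\Cscr_{\geq n+1}$.

A \emph{filtration} is an object $\F^\star$ of $\F\Cscr=\Fun(\bZ^\op,\Cscr)$. Its graded pieces are
$\gr^w\F=\F^w/\F^{w+1}$. A \emph{bifiltration} is a functor $X\colon(\bZ^2)^\op\to\Cscr$, where
$\bZ^2$ has the product order; thus there are maps $X^q\to X^p$ for $q\geq p$. The \emph{degree} of
an index $p=(a,w)$ is $|p|=a-w$.

\begin{definition}[D\'ecalage]\label{def:decalage}
The \emph{Beilinson $t$-structure} on $\F\Cscr$ is the $t$-structure whose $a$-connective objects
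are the filtrations with $\gr^w\F\in\Cscr_{\geq a-w}$ for all $w$. (Its existence is presupposed by
Theorem~\ref{thm:main}; see~\cite{beilinson}, \cite[Sec.~5]{ariotta}, and~\cite[Sec.~3]{antieau}.)
The Whitehead tower of $\F^\star$ in this $t$-structure is a bifiltration
$\W^{a,w}=(\tau^\rB_{\geq a}\F)^w$, and the \emph{d\'ecalage} of $\F^\star$ is the filtration
$$\Dec(\F)^a=\colim_{w\to-\infty}\W^{a,w}.$$
\end{definition}

Regard $\F$ as a bifiltration that is constant in $a$, and $\Dec(\F)$ as one that is constant in
$w$. The counits $\tau^\rB_{\geq a}\F\to\F$ and the maps to the colimit give maps of bifiltrations
\begin{equation}\label{eq:span}
\F^w\longleftarrow\W^{a,w}\longrightarrow\Dec(\F)^a,
\end{equation}
functorially in $\F^\star$.

\begin{lemma}\label{lem:bounds}
For all $a,w\in\bZ$,
\begin{enumerate}
\item[{\em (i)}] $\F^w/\W^{a,w}\in\Cscr_{\leq a-w-1}$, and
\item[{\em (ii)}] $\Dec(\F)^a/\W^{a,w}\in\Cscr_{\geq a-w+1}$.
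\end{enumerate}
In particular, $\pi_{a-w}$ vanishes on both cofibers.
\end{lemma}

\begin{proof}
The cofiber in (i) is $Q^w$, where $Q=\tau^\rB_{\leq a-1}\F$. Evaluation at $w$ has a left adjoint
$\ins^w$, where $\ins^wY$ is constant on $Y$ in weights $\leq w$ and zero in weights $>w$. The
graded pieces of $\ins^wY$ are $Y$ in weight $w$ and zero otherwise. So if $Y\in\Cscr_{\geq a-w}$,
then $\ins^wY$ is Beilinson $a$-connective, and $\Map(Y,Q^w)\simeq\Map(\ins^wY,Q)$ is contractible.
This proves (i).

The cofiber in (ii) is the colimit of $\W^{a,m}/\W^{a,w}$ as $m\to-\infty$. Each term is a finite
iterated extension of the objects $\gr^j\tau^\rB_{\geq a}\F\in\Cscr_{\geq a-j}$ for
$m\leq j\leq w-1$. Hence each term lies in $\Cscr_{\geq a-w+1}$, and so does the colimit.
\end{proof}

\section{D\'ecalage}\label{sec:decalage}

We define the pages as in~\cite[Const.~1.2.2.6]{ha}, with the indexing of~\cite[Sec.~4]{antieau}.

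\begin{definition}[The pages of a filtration]\label{def:pages}
For a filtration $\F^\star$ and $r\geq 1$, put
$$\E^r_{s,t}(\F)=\im\bigl(\pi_{s+t}(\F^{-s}/\F^{-s+r})\to\pi_{s+t}(\F^{-s-r+1}/\F^{-s+1})\bigr).$$
The differential $\rd^r\colon\E^r_{s,t}\to\E^r_{s-r,t+r-1}$ is the map induced on these quotients
by the boundary map $\pi_{s+t}(\F^{-s}/\F^{-s+r})\to\pi_{s+t-1}(\F^{-s+r}/\F^{-s+2r})$ of the cofiber
sequence
$$\F^{-s+r}/\F^{-s+2r}\to\F^{-s}/\F^{-s+2r}\to\F^{-s}/\F^{-s+r}.$$
\end{definition}

\begin{theorem}[Comparison theorem]\label{thm:decalage}
For $r\geq 1$, the maps~\eqref{eq:span} induce isomorphisms
$$\varphi_r\colon\E^{r+1}_{s,t}(\F)\xrightarrow{\ \cong\ }\E^r_{-t,s+2t}(\Dec(\F))$$
which are natural in $\F^\star$ and satisfy $\varphi_r\rd^{r+1}=\rd^r\varphi_r$.
\end{theorem}

Applying the theorem $r$ times gives the following.

\begin{corollary}
For $r\geq 0$, the $r$-fold d\'ecalage $\Dec^{(r)}$ satisfies
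$\E^{r+1}_{s,t}(\F)\cong\E^1_{(1-r)s-rt,\,rs+(r+1)t}(\Dec^{(r)}(\F))$, naturally and compatibly
with differentials.
\end{corollary}

The proof of the theorem needs one construction and one lemma. Fix $r\geq 1$ and set
$$v=(r,r+1),\qquad e=(r-1,r).$$
Both vectors are $\geq(0,0)$, and both have degree $-1$.

\begin{construction}[The mixed page]\label{const:mixed}
For a bifiltration $X$ and $p\in\bZ^2$, let $\rA^pX=X^p/X^{p+v}$. The natural transformation
$X^q\to X^{q-e}$ induces maps $\iota\colon\rA^pX\to\rA^{p-e}X$. Define
$$\M^p(X)=\im\bigl(\iota\colon\pi_{|p|}\rA^pX\to\pi_{|p|}\rA^{p-e}X\bigr).$$
Let $\partial\colon\pi_n\rA^pX\to\pi_{n-1}\rA^{p+v}X$ be the boundary map of the cofiber sequence
\begin{equation}\label{eq:boundary}
X^{p+v}/X^{p+2v}\to X^p/X^{p+2v}\to X^p/X^{p+v}.
\end{equation}
The same natural transformation maps~\eqref{eq:boundary} to the corresponding sequence for $p-e$,
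so $\partial\iota=\iota\partial$. As $|p+v|=|p|-1$, it follows that $\partial$ induces a map
$\rd\colon\M^p(X)\to\M^{p+v}(X)$. The objects $\M^p(X)$ and the maps $\rd$ form the \emph{mixed
page} of $X$. Every step is functorial in $X$, so a map of bifiltrations induces a map of mixed
pages commuting with $\rd$.
\end{construction}

\begin{example}[Bifiltrations constant in one index]\label{ex:constant}
Take $p=(t,-s)$, so that $|p|=s+t$.
\begin{enumerate}
\item[(a)] If $X^{a,w}=\F^w$, then $\iota$ is the map $\F^{-s}/\F^{-s+r+1}\to\F^{-s-r}/\F^{-s+1}$.
Thus $\M^p(X)=\E^{r+1}_{s,t}(\F)$. The sequence~\eqref{eq:boundary} is the one that defines
$\rd^{r+1}$, so $\rd=\rd^{r+1}$.
\item[(b)] If $X^{a,w}=\G^a$, then $\iota$ is the map $\G^t/\G^{t+r}\to\G^{t-r+1}/\G^{t+1}$. Thus
$\M^p(X)=\E^r_{-t,s+2t}(\G)$. The sequence~\eqref{eq:boundary} is the one that defines $\rd^r$, so
$\rd=\rd^r$.
\end{enumerate}
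\end{example}

\begin{lemma}\label{lem:invariance}
Let $X\to Y$ be a map of bifiltrations with cofiber $K$. If $\pi_{|p|}K^p=0$ for all $p$, then
$\M^p(X)\to\M^p(Y)$ is an isomorphism for all $p$.
\end{lemma}

\begin{proof}
For every $p$, both ends of the exact sequence
$$\pi_{|p|}K^p\to\pi_{|p|}\rA^pK\to\pi_{|p|-1}K^{p+v}$$
vanish, because $|p+v|=|p|-1$. So $\pi_{|p|}\rA^pK=0$ for every $p$. Now fix $p$ and let $n=|p|$,
so that $|p-e|=n+1$. Since $\rA^p$ and $\rA^{p-e}$ preserve cofiber sequences, there is a
commutative diagram with exact rows
$$\begin{tikzcd}
&\pi_n\rA^pX\ar[r]\ar[d,"\iota"]&\pi_n\rA^pY\ar[r]\ar[d,"\iota"]&\pi_n\rA^pK=0\\
0=\pi_{n+1}\rA^{p-e}K\ar[r]&\pi_n\rA^{p-e}X\ar[r]&\pi_n\rA^{p-e}Y.&
\end{tikzcd}$$
The top of the square is an epimorphism and the bottom is a monomorphism. Therefore the induced map
between the images of the vertical arrows is both, and so it is an isomorphism.
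\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decalage}]
By Construction~\ref{const:mixed} and Example~\ref{ex:constant}, the maps~\eqref{eq:span} induce
natural maps
$$\E^{r+1}_{s,t}(\F)\longleftarrow\M^{(t,-s)}(\W)\longrightarrow\E^r_{-t,s+2t}(\Dec(\F))$$
that commute with the differentials. Both are isomorphisms by Lemmas~\ref{lem:bounds}
and~\ref{lem:invariance}.
\end{proof}

\begin{remark}[Passing to the next page]\label{rem:turning}
The proof did not use the identification of each page with the homology of the previous one, but
the $\varphi_r$ respect it. By~\cite[Prop.~1.2.2.7]{ha} and its proof, for any filtration the map
$\pi_{s+t}(\F^{-s}/\F^{-s+r+1})\to\E^r_{s,t}$ lands in the cycles and induces an isomorphism $\theta$
from its quotient $\E^{r+1}_{s,t}$ to the homology $\rH(\E^r)_{s,t}$.

Let $Z_r=\pi_{s+t}(\W^{t,-s}/\W^{t+r,-s+r+1})$, and let $\rho\colon Z_{r+1}\to Z_r$ be the natural
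map. The proof above gives epimorphisms $\alpha_r$ and $\beta_r$ from $Z_r$ to the source and target
of $\varphi_r$, with $\varphi_r\alpha_r=\beta_r$. Writing brackets for passage to homology, the
description of $\theta$ gives $\theta\alpha_{r+1}=[\alpha_r\rho]$ and
$\theta\beta_{r+1}=[\beta_r\rho]$. Hence
$$\rH(\varphi_r)\,\theta\alpha_{r+1}=[\beta_r\rho]=\theta\beta_{r+1}=\theta\varphi_{r+1}\alpha_{r+1}.$$
Cancelling $\alpha_{r+1}$ shows that the $\varphi_r$ form an isomorphism of spectral sequences.
\end{remark}

\section{The Atiyah--Hirzebruch spectral sequence}\label{sec:ahss}

The proof of Theorem~\ref{thm:decalage} applies unchanged to any maps of bifiltrations
$\F^w\leftarrow\W^{a,w}\to\G^a$ whose cofibers have vanishing $\pi_{a-w}$. As an illustration, let
$S$ be a CW complex with skeleta $S_w$, empty for $w<0$, and let $N$ be a spectrum. Write $\RG$ for
the spectrum of cochains, absolute or relative. The cellular and Whitehead filtrations are
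$$\F^w=\RG(S,S_{w-1};N)\qquad\text{and}\qquad\G^a=\RG(S;\tau_{\geq a}N).$$

\begin{corollary}[Maunder {\cite[Thm.~3.3]{maunder}}]
For $r\geq 1$, one has $\E^{r+1}_{s,t}(\F)\cong\E^r_{-t,s+2t}(\G)$, compatibly with differentials.
\end{corollary}

\begin{proof}
Take $\W^{a,w}=\RG(S,S_{w-1};\tau_{\geq a}N)$, the bifiltration used in~\cite[Sec.~9]{antieau}. The
cofiber of $\W^{a,w}\to\F^w$ is $\RG(S,S_{w-1};\tau_{\leq a-1}N)$. It is $(a-w-1)$-truncated, since
the relative cells have dimension at least $w$. The cofiber of $\W^{a,w}\to\G^a$ is
$\RG(S_{w-1};\tau_{\geq a}N)$. It is $(a-w+1)$-connective, being a finite iterated extension of
products of the spectra $(\tau_{\geq a}N)[-j]$ for $0\leq j\leq w-1$. Now apply
Lemma~\ref{lem:invariance} and Example~\ref{ex:constant}.
\end{proof}

\end{document}
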